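# The electron shell of almost every fullerene

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Hückel shell structure of almost all fullerenes. Apart from the leapfrogs, almost every fullerene on $n$ vertices has exactly $n/2+3$ positive and $n/2-3$ negative adjacency eigenvalues. This proves the empirical rule that fullerenes are electron deficient, and gives an asymptotic converse to the leapfrog rule. For every fullerene, both numbers differ from $n/2$ by at most an absolute constant. We also find the scaling limit of the eigenvalues near zero. It is the spectrum of a Dirac operator attached to a random trigonal curve of genus four.

## 1. Introduction

A *fullerene* is a 3-connected cubic plane graph whose faces are pentagons and hexagons. It has twelve pentagons. Let $n$ be its number of vertices and $A$ its adjacency matrix, with eigenvalues $\lambda_1\ge\dots\ge\lambda_n$. The *inertia* $(n_+,n_0,n_-)$ counts the positive, zero and negative eigenvalues.

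In Hückel theory the positive eigenvalues are the bonding orbitals, and the neutral molecule fills the first $n/2$ orbitals. The shell is *properly closed* if $n_+=n/2$, and the molecule is *electron deficient* if $n_+>n/2$. Deciding which case occurs is a basic problem of fullerene theory [FM]. Fullerenes have now been counted exactly, by Engel and Smillie [ES] and by Kat [K], building on Thurston [T]. We determine how the shell types are distributed among them.

### Previous results

- A *leapfrog* is the truncation of the dual of a fullerene. Manolopoulos, Woodall and Fowler [MWF] proved that leapfrogs have inertia $(n/2,0,n/2)$. Fowler and Ceulemans [FC] described their six low-lying empty orbitals.
- It was conjectured that always $n_+\ge n_-$. Fowler [F] found counterexamples with $n\ge628$, and retained electron deficiency of the vast majority as a rule of thumb. The best general bound I know is $|n_+-n_-|=O(\sqrt n)$. It holds because deleting $O(\sqrt n)$ edges makes a fullerene bipartite [FKS].
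- González, Guinea and Vozmediano [GGV] modelled large icosahedral fullerenes by a Dirac equation with six zero modes. The behaviour at a pentagon was studied in [LC, RS]. These are physical derivations, without convergence theorems.
- Liu, Xiang and Zou [LXZ] proved that the empirical spectral measure of a random fullerene converges to that of the hexagonal lattice. This locates eigenvalues only up to $o(n)$ positions.

### New results

**Theorem 1.** Let $G$ be uniform among the isomorphism classes of fullerenes with $n$ vertices. Let $3^a$ be the largest power of $3$ dividing $n$, and put
$$\ell(n)=\frac{3^{9a}-1}{3^{9a+9}-1}<3^{-9}.$$
As $n\to\infty$ through even integers, $G$ is a leapfrog with probability $\ell(n)+o(1)$, and
$$(n_+,n_0,n_-)=\left(\frac n2+3,\ 0,\ \frac n2-3\right)$$
with probability $1-\ell(n)+o(1)$.

Thus more than $99.99\%$ of large fullerenes have room for exactly six more bonding electrons. The proportion of properly closed shells is $\ell(n)+o(1)$.

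**Theorem 2.** There is an absolute constant $C$ such that every fullerene satisfies $|n_\pm-n/2|\le C$. Moreover $n_0\le24$.

Theorem 1 comes from a limit theorem for individual eigenvalues, which needs some definitions.

Build the dual triangulation of an oriented fullerene from equilateral triangles. This gives a flat sphere $S$ with a set $\Sigma$ of twelve cone points of angle $5\pi/3$. Write $d=\operatorname{dist}(\cdot,\Sigma)$.

A choice of corner in one triangle can be carried to an adjacent triangle by reflection in the common side. The three choices form the three-sheeted *colour cover* $\mathcal C\to S$ (cf. [Fi]). It is unbranched at hexagons, and its monodromy around each pentagon is a transposition. It is disconnected exactly when it has a global sheet. A global sheet is a set of faces containing every vertex once, and such a set exists exactly for leapfrogs [FP]. Otherwise $\mathcal C$ has genus four.

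The *shape* of the fullerene is the pair $(S,\mathcal C)$, with sides scaled to length $n^{-1/2}$. Let $\mathcal H$ be the moduli space of all pairs consisting of an oriented flat sphere of area $\sqrt3/4$ with twelve such cone points, and a triple cover simply branched exactly over them. Let $\mathcal H_4$ be the part where $\mathcal C$ is connected. It is a finite cover of Thurston's moduli space, so it has finite complex hyperbolic volume.

Let $V$ be the flat bundle over $S\setminus\Sigma$ whose fibre consists of triples of tangent vectors, indexed by the sheets of $\mathcal C$, with sum zero. In a flat coordinate $z$, a section is $X=(X_0,X_1,X_2)\in\mathbb C^3$ with $\sum X_j=0$. We use the real inner product $\operatorname{Re}\int\sum X_j\overline{Y_j}$. Define
$$(DX)_j=\kappa\,\overline{\bigl(\bar\partial X_{j+1}-\bar\partial X_{j-1}\bigr)},\qquad j\in\mathbb Z/3. \tag{1}$$

Here $\kappa$ is a constant of modulus one in each chart. It is multiplied by $e^{3i\alpha}$ when $z$ is replaced by $e^{i\alpha}z$, and by the sign of the permutation when the sheets are renumbered. Both factors are $-1$ around a cone point, so $\kappa$ exists globally. It is unique up to a phase, which can be absorbed by rotating $X$. The domain is
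$$\operatorname{Dom}D=\{X\in L^2:\ DX\in L^2(S\setminus\Sigma),\ \ \|X\|_{L^2(d<r)}=O(r^{1/3})\text{ as }r\to0\}.$$

**Theorem 3.**

(a) For each $(S,\mathcal C)\in\mathcal H$, the operator $D$ has an orthonormal basis of eigensections. Its eigenvalues are $\pm E_j$, where $0\le E_1\le E_2\le\dots\to\infty$.

(b) If $n\to\infty$ along a sequence of fullerenes whose shapes converge to $(S,\mathcal C)$, then for each $j\ge1$,
$$\sqrt n\,\lambda_{n/2+4-j}\to E_j,\qquad \sqrt n\,\lambda_{n/2+3+j}\to-E_j .$$

(c) If $\mathcal C$ is disconnected, then $E_1=E_2=E_3=0<E_4$. If $\mathcal C$ is connected, then $E_2>0$, and $E_1=0$ exactly when the degree-three pencil on $\mathcal C$ is a theta characteristic. This happens only on a null subset of $\mathcal H_4$.

(d) The shape of a uniform oriented non-leapfrog fullerene on $n$ vertices converges in law to normalized volume on $\mathcal H_4$.

So the six zero modes of the physical model occur only for leapfrogs. A typical fullerene has none, and its spectrum is centred three places away from the middle.

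**Corollary 4.** Fix $\delta>0$, and consider fullerenes with $n$ sufficiently large whose pentagons are pairwise at distance at least $\delta\sqrt n$. Every non-leapfrog among them has $\lambda_{n/2+2}>0>\lambda_{n/2+5}$. Hence all of them satisfy $n_+\ge n_-$, and the properly closed ones are exactly the leapfrogs.

Sections 2–4 prove Theorem 2. Sections 5–7 establish the continuum limit and compute the shift by three. Section 8 proves equidistribution and completes the proofs.

## 2. Discrete identities

Unless rescaling is mentioned, triangles have side one. A vertex $v$ of the fullerene is a triangle with centre $c_v$, and $d(v)=d(c_v)$. A face $\varphi$ is a node of the triangulation. In Sections 2–4, implied constants are absolute unless a subscript says otherwise.

Let $K$ be the infinite triangulated cone with a single node of degree five. This section also applies to finitely supported functions on $K$.

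### Energy

For $v\in\varphi$, let $s_\varphi f(v)$ be the sum of $f$ over $v$ and the two vertices two steps from $v$ along $\varphi$. Every non-backtracking walk of length two lies in exactly one face, so
$$A^2f(v)=\sum_{\varphi\ni v}s_\varphi f(v),\qquad \|Af\|^2=\sum_\varphi\langle f,s_\varphi f\rangle . \tag{2}$$
On the flat lattice this is the factorization used by Dynnikov and Novikov [DN].

On a hexagon, $q_\varphi(f)=\langle f,s_\varphi f\rangle$ is the sum of the squares of the two *triple sums*, that is, the sums of $f$ over three alternate vertices. On a pentagon, $s_\varphi$ has the eigenvalue $3$ and the double eigenvalues $(1\pm\sqrt5)/2$. Put
$$\|f\|_P^2=\sum_{\text{pentagons}}\|f|_\varphi\|^2,\qquad \mathcal E(f)=\|Af\|^2+\sum_{\text{hexagons}}q_\varphi(f)+\|f\|_P^2 .$$
By (2),
$$\mathcal E(f)\le2\|Af\|^2+2\|f\|_P^2. \tag{3}$$

Suppose a sheet of $\mathcal C$ is chosen over some region. It marks one face at each vertex $v$. Let $Mv$ be the neighbour of $v$ along the edge that leaves this face. Then $M$ is an involution, and all unmarked faces are hexagons.

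For an unmarked face $\varphi\ni v$, let $w$ be the neighbour of $v$ in $\varphi$ other than $Mv$, and put $t_\varphi(v)=\bigl(\tfrac12f(Mv)+f(w)\bigr)f(Mv)$. Direct expansion gives
$$Af(v)\,f(Mv)=\sum_{\text{unmarked }\varphi\ni v}t_\varphi(v),\qquad \sum_{v\in\varphi}t_\varphi(v)=\tfrac12q_\varphi(f). \tag{4}$$

A leapfrog has a global sheet, and so does $K$. In these two cases, writing $Mf=f\circ M$,
$$2\langle Af,Mf\rangle=\sum_{\text{unmarked}}q_\varphi(f)\ge0,\qquad \mathcal E(f)\lesssim\|Af\|^2+\langle Af,Mf\rangle. \tag{5}$$
For the second assertion, note that on a pentagon (2) expresses $s_\varphi f(v)$ through $A^2f(v)$ and two unmarked triple sums. Since $s_\varphi$ is invertible there, this bounds $\|f\|_P$, and (3) applies. The first assertion is a form of the argument in [MWF].

### Sampling and interpolation

Let $u_j(v)$ be the unit vector pointing from $c_v$ to the corner that belongs to sheet $j$. For a fibre element $X$ and a section $Y$, put
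$$e_v(X)=\operatorname{Re}\sum_jX_j\overline{u_j(v)},\qquad \rho Y(v)=e_v(Y(c_v)).$$

Let $\omega=e^{2\pi i/3}$. Then $e_v(X)=\operatorname{Re}\bigl(\bar u_0\sum\omega^{\mp j}X_j\bigr)$, according as the sheets run anticlockwise or clockwise on $v$. The alternate triangles around a hexagonal node differ by rotations through $2\pi/3$. Hence the function $v\mapsto e_v(X)$ on a hexagon $\varphi$ has zero triple sums, and Parseval's identity on $\mathbb Z/3$ gives
$$\sum_{v\in\varphi}e_v(X)^2=\tfrac92|X|^2. \tag{6}$$
By dimension, every function on $\varphi$ with zero triple sums comes from a unique $X$.

Given $f$, define $X_f$ at each hexagonal node by
$$e_v(X_f(\varphi))=f(v)-\tfrac13s_\varphi f(v)\qquad(v\in\varphi).$$
Put $X_f=0$ at the cone points, and extend affinely over each triangle. Clearly $\|X_f\|_{L^2}\lesssim\|f\|$. Also $|\rho Y(v)|\lesssim\|Y\|_{L^2(v)}$ whenever $Y$ is affine on $v$.

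**Lemma 5.** We have $\|\nabla X_f\|_{L^2}^2+\|f-\rho X_f\|^2\lesssim\mathcal E(f)$. In particular, $\mathcal E(f)=0$ implies $f=0$.

*Proof.* Let the faces $\varphi,\varphi'$ share an edge $vw$. Consider the following linear forms in $f$: the values $Af(v)$ and $Af(w)$, the triple sums of whichever of the two faces are hexagons, and the values on whichever are pentagons. We claim that if all these vanish, then $X_f(\varphi)=X_f(\varphi')$.

We may assume $\varphi'$ is a hexagon. Subtract from $f$ the samples of the parallel section with value $X_f(\varphi)$. These samples are killed by $A$, by the computation in Lemma 6 below. The difference vanishes on $\varphi$. The equations at $v$ and $w$ make it vanish on four consecutive vertices of $\varphi'$, and the triple sums give the remaining two. This proves the claim.

So $X_f(\varphi)-X_f(\varphi')$ is a fixed linear combination of the listed forms. Squaring and summing gives the gradient bound.

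Next take any face $\varphi\ni v$. The difference $f(v)-e_v(X_f(\varphi))$ is a third of a triple sum, or a value of $f$ on a pentagon. The difference $X_f(c_v)-X_f(\varphi)$ is bounded by the gradient on $v$. This gives the second bound.

If $\mathcal E(f)=0$, then $X_f$ is parallel and vanishes at a cone point, so $f=\rho X_f=0$. ∎

**The nullity bound.** Suppose $Af=0$, and that on each pentagon $f$ is orthogonal to the negative eigenspace of $s_\varphi$. These are 24 linear conditions. Every term $\langle f,s_\varphi f\rangle$ in (2) is then nonnegative, hence zero. So $\mathcal E(f)=0$ and $f=0$. Thus $n_0\le24$.

**Lemma 6.** Take $\kappa=-iu_0(v)^3$ if the sheets run anticlockwise on $v$, and $\kappa=iu_0(v)^3$ otherwise. This is constant in each chart. If $Y$ is smooth on $v$ and its neighbours, then
$$A\rho Y(v)=\rho DY(v)+O(\sup|\nabla^2Y|).$$

*Proof.* The neighbour $v_l$ opposite corner $l$ has centre $c_v-u_l/\sqrt3$, and $u_j(v_l)=-u_l^2\bar u_j$. So $u_0^3$ and the cyclic order both flip from $v$ to $v_l$, and $\kappa$ does not change.

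We have $\sum\bar u_l=\sum\bar u_l^2=0$ and $u_l^3=u_0^3$. Up to the stated error, Taylor expansion gives
$$A\rho Y(v)=\operatorname{Re}\sum_{j,l}\Bigl(Y_j-\frac{u_l\partial Y_j+\bar u_l\bar\partial Y_j}{\sqrt3}\Bigr)(-\bar u_l^2u_j)=\sqrt3\operatorname{Re}\Bigl(\bar u_0^3\sum_ju_j\bar\partial Y_j\Bigr).$$
In the anticlockwise case $\bar u_{j-1}-\bar u_{j+1}=i\sqrt3\,\bar u_j$, so the right side equals $e_v(DY)$. In the clockwise case both this identity and $\kappa$ change sign. ∎

## 3. Estimates valid for every shape

**Lemma 7.**

(a) $S$ is a union of 60 convex Euclidean polygons with disjoint interiors. On each, $d$ is the Euclidean distance to one corner.

(b) There is a set $\mathcal V$ of at most 50 positive numbers such that every component of $\{d>0,\ d\notin\mathcal V\}$ is an annulus.

(c) If $d(x)\ge10$, the vertices with centres in the ball $B(x,d(x)/10)$ induce a bipartite graph. This also holds on $K$.

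*Proof.* (a) Use the Voronoi decomposition of $S$ with respect to $\Sigma$ [MS, §4]. Its twelve open cells are discs, star-shaped about the cone points, with straight sides and corner angles less than $\pi$. Cut each into five sectors of angle $\pi/3$.

(b) Voronoi vertices have degree at least three. By Euler's formula there are at most 20 vertices and 30 edges. On each edge $d$ is strictly convex. Let $\mathcal V$ consist of the values of $d$ at the vertices and at the interior minima of the edges.

Near any other point of $S\setminus\Sigma$, some smooth vector field strictly increases each of the one or two local distance functions whose minimum is $d$. Take it radial inside a cell, and parallel to the edge near an edge. Patch these fields by a partition of unity. Over an interval disjoint from $\mathcal V$, the flow identifies the preimage with the product of the interval and a level set. The level set is a union of circles.

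(c) Put $R=d(x)$. The exponential map $p$ at $x$ is a local isometry on the Euclidean disc $\Delta$ of radius $R$, and it pulls the triangulation back to the planar one. Suppose $p(y)=p(y')$ with $|y|,|y'|<R/5$. Then some orientation-preserving symmetry $g$ of the planar triangulation has $gy=y'$ and $p\circ g=p$ near $y$. The last identity extends over the convex set $\Delta\cap g^{-1}\Delta$.

If $g$ were a nontrivial rotation, its angle would be at least $\pi/3$. Its centre would then lie within $|y-y'|$ of $y$, hence in $\Delta$, and $p$ would not be locally injective there. So $g$ is a translation. The distinction between upward and downward triangles therefore descends to $B(x,R/5)$, which proves (c). ∎

Let $N_r=\{v:d(v)\le r\}$. By Lemma 7(a), $|N_r|\lesssim1+r^2$.

**Lemma 8.** Let $r,t,\varepsilon>0$.

(a) The inequality $\|f\|_{N_r}\le t\|Af\|$ holds on a subspace of codimension $O(1+r^2/t^2)$.

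(b) The inequality $\|f\|_{N_r}^2\le\varepsilon r\langle|A|f,f\rangle$ holds on a subspace of codimension $O_\varepsilon(1)$.

(c) If $d\le r$ everywhere, then $A$ has $O(1+r^2t^2)$ eigenvalues in $[-t,t]$.

*Proof.* (a) If $t$ is bounded by an absolute constant, take the functions vanishing on $N_r$. Otherwise put $t'=ct\ge1$, for a small absolute constant $c$. Using Lemma 7(a) and square grids, cut $\{d\le r+1\}$ into $O(1+r^2/t^2)$ convex pieces of diameter at most $t'$. The flat bundle $V$ is trivial on the interior of each piece.

Require $X_f$ to have mean zero on each piece, and $f$ to vanish on the pentagons. The Poincaré inequality for convex sets [PW], Lemma 5 and (3) give
$$\|f\|_{N_r}\lesssim\|X_f\|_{L^2(d\le r+1)}+\mathcal E(f)^{1/2}\lesssim t'\mathcal E(f)^{1/2}\lesssim t'\|Af\|.$$

(b) Let $F$ be the subspace from (a) for $t=\varepsilon r$. Choose a complement $F'$ with $AF'\perp AF$. This can be arranged by subtracting elements of $F$ from a basis of any complement. Let $\Pi$ be the orthogonal projection onto the functions that are supported in $N_r$ and orthogonal to $F'$. For $f=f_1+f_2\in F\oplus F'$,
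$$\|\Pi f\|=\|\Pi f_1\|\le\|f_1\|_{N_r}\le\varepsilon r\|Af_1\|\le\varepsilon r\|Af\|.$$
Thus $\Pi\le\varepsilon^2r^2A^2$. The square root is operator monotone, so $\Pi\le\varepsilon r|A|$. Finally, $\Pi f=1_{N_r}f$ on a subspace of codimension at most $\dim F'$.

(c) Apply (a) with $1/(2t)$ in place of $t$. The resulting subspace meets the span of these eigenvectors only in zero. ∎

## 4. Proof of Theorem 2

Locally, either a bipartition or a matching $M$ splits the functions into two halves on which the form of $A$ is nonnegative and nonpositive respectively. We join these splittings into one involution, and absorb the error with Lemma 8(b).

**Step 1: cutoffs.** Consider the annuli of Lemma 7(b). If the colour monodromy around an annulus is even, the sheets have a global cyclic order there. Recording whether this order runs anticlockwise on $v$ gives a bipartition $\epsilon_0(v)=\pm1$. If the monodromy is odd, it is a transposition. The annulus then has a global sheet, and so a matching $M$.

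Choose $\eta:(0,\infty)\to[0,1]$ with $|\eta'(t)|\lesssim1/t$, vanishing on $[c/2,2c]$ for each $c\in\mathcal V$, and equal to one outside the intervals $[c/4,4c]$. Let $\beta_0=\eta(d)$ on the even annuli and $\beta_*=\eta(d)$ on the odd annuli. Extend both by zero.

By Lemma 7(a), the set $\bigcup_{c\in\mathcal V}\{c/4\le d\le4c\}$ is covered by $N=O(1)$ balls $B(x_i,d(x_i)/40)$ centred in it. For $1\le i\le N$, let $\beta_i\ge0$ equal one on the $i$-th ball, vanish outside its double, and have gradient $O(1/d(x_i))$. When $d(x_i)\ge10$, let $\epsilon_i=\pm1$ be the bipartition from Lemma 7(c).

The vector $\beta=(\beta_*,\beta_0,\dots,\beta_N)$ has length at least one. So $b=\beta/|\beta|$ satisfies
$$|\nabla b|\lesssim\sum_{c\in\mathcal V}c^{-1}1_{\{d\le5c\}}. \tag{7}$$
Define the diagonal matrix $W=\sum_{c\in\mathcal V}c^{-1}1_{N_{6c}}$.

**Step 2: the involution.** Call an edge $\{v,Mv\}$ *active* if its midpoint is within distance 3 of $\{b_*>0,\ d>100\}$. Such edges lie well inside the odd annuli. Let $y(v)$ be the midpoint if $v$ lies on an active edge, and let $y(v)=c_v$ otherwise.

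Put $U=\{v:d(y(v))>100\}$. Then $|U|=n-O(1)$. Every $v\in U$ with $b_*(y(v))>0$ lies on an active edge, and then $Mv\in U$.

Choose anticommuting traceless symmetric involutions $g_0,\dots,g_N$ of some $\mathbb R^p$. For $f:U\to\mathbb R^p$, define
$$H(v)=\sum_{i=0}^Nb_i(y(v))\,\epsilon_i(v)\,g_i,\qquad Jf(v)=H(v)f(v)+b_*(y(v))f(Mv).$$
We have $H(v)^2=1-b_*(y(v))^2$, and $H(Mv)=-H(v)$ on active edges. Hence $J$ is a symmetric involution of trace zero. Each of its eigenspaces has dimension $p|U|/2$.

**Step 3: the error.** Extend $f$ by zero outside $U$. The contribution of $H$ to $\langle Af,Jf\rangle$ is
$$\sum_{\text{edges }vw\subset U}\langle f(w),(H(v)+H(w))f(v)\rangle .$$
Each $\epsilon_i$ changes sign along an edge, so by (7) this is $O(\langle Wf,f\rangle)$.

Expand the contribution of $b_*$ by (4), reading products as inner products. On each unmarked hexagon, replace $b_*(y(v))$ by the value of $b_*$ at the node. By (7) this costs $O(\langle Wf,f\rangle)$, and by (4) the resulting sum is nonnegative. Therefore
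$$\langle Af,Jf\rangle\ge-C_1\langle Wf,f\rangle$$
for an absolute constant $C_1$.

It follows that $\pm A+C_1W$ is nonnegative on the $\pm1$ eigenspace of $J$. Acting on scalar functions, it therefore has at most $n-|U|/2=n/2+O(1)$ negative eigenvalues.

**Step 4: conclusion.** Apply Lemma 8(b) to each of the at most 50 terms of $W$. This gives
$$C_1\langle Wf,f\rangle\le\tfrac12\langle|A|f,f\rangle$$
on a subspace of codimension $O(1)$. On its intersection with the negative spectral subspace of $\pm A$, the form $\pm A+C_1W$ is negative definite. Hence $n_\mp\le n/2+O(1)$. Together with $n_0\le24$, this proves Theorem 2. ∎

## 5. The Dirac operator

Near a cone point, $V$ is the sum of two flat line bundles, the even and odd parts under the transposition. In polar coordinates, their sections are multiplied by $\pm e^{5\pi i/3}$ when the angle $\vartheta$ increases by $5\pi/3$. So a section has an orthogonal expansion in modes $a_\gamma(r)e^{i\gamma\vartheta}$, where
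$$\gamma\in1+\tfrac35\mathbb Z=\{\dots,-\tfrac45,-\tfrac15,\tfrac25,1,\dots\}. \tag{8}$$
The solutions of $DX=0$ are the series in the corresponding powers $z^\gamma$.

**Lemma 9.** $D$ is symmetric on $\operatorname{Dom}D$, and $D(iX)=-iDX$.

*Proof.* The second assertion is clear from (1). The form $\sum_j(X_{j+1}-X_{j-1})Y_j$ is alternating, so integration by parts shows that $D$ is formally symmetric. Elements of the domain are locally $H^1$ off $\Sigma$. It remains to show that $\int_{d=r}|X|^2\to0$ as $r\to0$, since this kills the boundary terms.

Cut $X$ off so that it is supported in $r<r_0\le1$. The functions $b_\gamma=r^\gamma(r^{-\gamma}a_\gamma)'$ are the modes of $2\bar\partial X$. Hence $\sum\|b_\gamma\|^2<\infty$, with norms in $L^2(r\,dr)$.

For $\gamma\le-4/5$, the growth condition in the domain gives $r^{-\gamma}a_\gamma\to0$ along a sequence $r\to0$, so we integrate from $0$. For $\gamma\ge-1/5$ we integrate from $r_0$. Cauchy–Schwarz gives
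$$|a_\gamma(r)|\le\frac{\|b_\gamma\|}{\sqrt{2|\gamma|}}\quad(\gamma\ne-\tfrac15),\qquad |a_{-1/5}(r)|\lesssim r^{-1/5}\|b_{-1/5}\|.$$
Thus $\int_{d=r}|X|^2=O(r^{3/5})$. ∎

**Lemma 10.** If $\mathcal C$ is disconnected, with global sheet $0$, then $\ker D$ has complex dimension three and its elements have the form $(2Y,-Y,-Y)$. If $\mathcal C$ is connected, then $\ker D$ has complex dimension one when the pencil is a theta characteristic, and is zero otherwise. The former case is a null subset of $\mathcal H_4$.

*Proof.* Identify $S$ conformally with $\mathbb P^1$, and write $\pi:\mathcal C\to\mathbb P^1$ for the cover. At a cone point $z=w^{5/6}$ for a conformal coordinate $w$, and $z^\gamma\partial_z$ is a multiple of $w^{(5\gamma+1)/6}\partial_w$.

For a solution of $DX=0$, the domain allows exactly the exponents $\gamma\ge-1/5$. These give the nonnegative powers of $w^{1/2}$. Hence $\ker D$ is the space of trace-zero holomorphic sections $y=(y_0,y_1,y_2)$ of $\pi^*T\mathbb P^1=\pi^*\mathcal O(2)$.

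In the disconnected case, $y_0$ is any section of $\mathcal O(2)$. The section $(y_1-y_2)^2$ of $\mathcal O(4)$ vanishes at twelve points, so $y_1=y_2$.

In the connected case, the trace maps onto the three-dimensional space $H^0(\mathcal O(2))$. Riemann–Roch gives
$$h^0(\pi^*\mathcal O(2))=3+h^0\bigl(K_{\mathcal C}\otimes\pi^*\mathcal O(-2)\bigr).$$
The last bundle has degree zero. It has one section if it is trivial, which is the theta-characteristic condition, and none otherwise.

Finally, a nonzero trace-zero section satisfies $y^3+ay+b=0$ for binary forms $a,b$ of degrees 4 and 6. The monodromy group is $S_3$, so the three branches of $y$ are distinct. Hence $4a^3+27b^2$ is nonzero, and its twelve zeros are $\Sigma$. Such divisors form a family of dimension at most 11 in $\mathbb P^{12}$. ∎

This exceptional locus is the classical locus of discriminants of rational elliptic surfaces [V].

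## 6. Convergence of the small eigenvalues

Let $G_k$ be fullerenes with $n_k\to\infty$ whose shapes $(S_k,\mathcal C_k)$ converge to $(S,\mathcal C)$. Put $h_k=n_k^{-1/2}$. Implied constants may now depend on the sequence.

The flat metric is a multiple of $|P(x)|^{-1/3}|dx|^2$, where the polynomial $P$ has roots $\Sigma$. The flat polar coordinates at the roots depend smoothly on $P$. So we can identify $(S_k,\mathcal C_k)$ with $(S,\mathcal C)$ by maps that are isometries on fixed discs around the cone points, and under which the metrics converge smoothly. After passing to a subsequence, the constants $\kappa$ of Lemma 6 also converge.

A *test section* is a smooth section with compact support in $S\setminus\Sigma$. Put $\rho_kY(v)=3^{-1/4}h_k\,e_v(Y(c_v))$. The area per node is $\sqrt3h_k^2/2$, so (6) and Lemma 6 give, for test sections,
$$\|\rho_kY\|\to\|Y\|,\qquad\|h_k^{-1}A\rho_kY-\rho_kDY\|\to0. \tag{9}$$

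Write $f_k\to X$ if $\limsup_k\|f_k-\rho_kY\|$ tends to zero as the test section $Y$ tends to $X$ in $L^2$. This convergence preserves inner products and commutes with multiplication by cutoffs. We use the same notation for the cone $K$, rescaled by any sequence $h_k\to0$.

**Lemma 11.** Suppose $f_k$ and $h_k^{-1}Af_k$ are bounded in $\ell^2$ on each compact set that avoids the cone points. Then along a subsequence there is $X\in L^2_{\rm loc}$ such that $\chi f_k\to\chi X$ for every smooth cutoff $\chi$ supported in such a set. Moreover
$$\langle h_k^{-1}Af_k,\rho_kY\rangle\to\langle X,DY\rangle$$
for every test section $Y$.

*Proof.* We have $\|A(\chi f_k)\|=O(h_k)$, so $\mathcal E(\chi f_k)=O(h_k^2)$ by (3). Regard $Z_k=3^{1/4}h_k^{-1}X_{\chi f_k}$ as a section on the rescaled surface, with the same components. By Lemma 5, it is bounded in $H^1$ and $\|\chi f_k-\rho_kZ_k\|\to0$.

By Rellich's theorem, a subsequence of $Z_k$ converges in $L^2$ to some $Z$. Since $Z_k$ is affine on triangles, $\|\rho_k(Z_k-Y)\|\lesssim\|Z_k-Y\|+o(1)$ for each test section $Y$. Hence $\chi f_k\to Z$.

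A diagonal argument over an exhausting sequence of cutoffs gives $X$. The last assertion follows from (9) and the symmetry of $A$. ∎

The next estimate shows that a pentagon traps no zero-energy state. It is what selects the domain of $D$.

**Lemma 12.** For finitely supported $f$ on the unscaled cone $K$, and all $R\ge1$,
$$\|f\|_{N_R}\lesssim R^{1/3}\,\|d^{2/3}Af\|,$$
with an absolute constant.

*Proof.* Suppose not. Then there are $f_k$ with
$$\sup_{R\ge1}R^{-1/3}\|f_k\|_{N_R}=1,\qquad\varepsilon_k=\|d^{2/3}Af_k\|\to0.$$
Let the supremum be attained at $R_k$.

Summing over dyadic annuli gives $\|d^{-2/3}Mf_k\|\lesssim1$. So (5) gives $\mathcal E(f_k)\lesssim\varepsilon_k^2+\varepsilon_k\to0$. Since $X_{f_k}$ vanishes at the apex, Lemma 5 shows that $f_k\to0$ at each vertex. Hence $R_k\to\infty$.

Rescale by $h_k=1/R_k$ and put $\tilde f_k=R_k^{-1/3}f_k$. On the rescaled disc of any fixed radius $r$, the norm of $\tilde f_k$ is eventually at most $r^{1/3}$, with equality for $r=1$. On compact sets avoiding the apex, $\|h_k^{-1}A\tilde f_k\|=O(\varepsilon_k)$.

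Lemma 11 therefore gives a solution of $DX=0$ on the punctured cone with
$$\|X\|_{L^2(d<r)}\le r^{1/3}\ \text{ for all }r>0,\qquad\|X\|^2_{L^2(1/8\le d\le1)}\ge\tfrac34 .$$
By orthogonality, each term $a z^\gamma$ of $X$ satisfies the first bound for all $r$. This forces $a=0$ unless $\gamma=-2/3$. That exponent does not occur in (8), so $X=0$, contradicting the second bound. ∎

**Proposition 13.** List the eigenvalues $\mu_{k,j}$ of $h_k^{-1}A$ by increasing absolute value, with orthonormal eigenvectors $f_{k,j}$. Along a subsequence, $\mu_{k,j}\to\mu_j$ and $f_{k,j}\to X^{(j)}$ for every $j$. The $X^{(j)}$ lie in $\operatorname{Dom}D$, satisfy $DX^{(j)}=\mu_jX^{(j)}$, and form an orthonormal basis of $L^2$.

*Proof.* By (9) and the min–max principle for $A^2$, each sequence $(\mu_{k,j})_k$ is bounded. By Lemma 8(c), uniformly in $k$,
$$|\mu_{k,j}|\gtrsim\sqrt j\quad\text{for large }j. \tag{10}$$
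Lemma 11 and a diagonal argument give limits $\mu_j$, and local limits $X^{(j)}$ with $DX^{(j)}=\mu_jX^{(j)}$.

Let $\chi$ equal one near a cone point and be supported in its fixed disc. Then $\|A(\chi f_{k,j})\|=O_j(h_k)$, and on the support the unscaled distance to the apex is $O(1/h_k)$. For small fixed $r$ and large $k$, Lemma 12 gives
$$\|f_{k,j}\|_{N_{r/h_k}}\lesssim_j(r/h_k)^{1/3}h_k^{-2/3}h_k=r^{1/3}.$$
So no mass is lost at the cone points. Hence $f_{k,j}\to X^{(j)}$, the limits are orthonormal, and they lie in $\operatorname{Dom}D$.

For a test section $Y$, the spectral theorem gives
$$\|\rho_kY\|^2-\sum_{j\le J}\langle\rho_kY,f_{k,j}\rangle^2\le\mu_{k,J+1}^{-2}\|h_k^{-1}A\rho_kY\|^2 .$$
Let $k\to\infty$ and then $J\to\infty$. By (9) and (10), $Y$ lies in the closed span of the $X^{(j)}$. ∎

Since $D$ is symmetric, the $\mu_j$ are exactly its eigenvalues, with multiplicity. Multiplication by $i$ exchanges the eigenspaces for $\mu$ and $-\mu$, and makes the kernel even-dimensional over $\mathbb R$. This proves Theorem 3(a) for every limit of fullerene shapes. Section 8 shows that every point of $\mathcal H$ is such a limit. Part (c) is then Lemma 10.

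## 7. The shift by three

Keep the subsequence of Proposition 13, and put $\nu=\dim_{\mathbb R}\ker D$. Exactly $\nu$ of the rescaled eigenvalues tend to zero. Let $p_k$ and $q_k$ count the positive and negative eigenvalues among the others.

**Proposition 14.** For large $k$, $p_k-q_k=6$.

*Proof.* As in local index theory, we first show that $p_k-q_k$ is a sum of twelve identical local contributions. We then evaluate the contribution on leapfrogs.

*Step 1: a polynomial approximation to the sign.* Convolve $\operatorname{sgn}\sin\vartheta$ with the Jackson kernel of mass one, proportional to $(\sin(L\vartheta/2)/\sin(\vartheta/2))^4$. This kernel has degree less than $2L$, supremum $O(L)$, and mass $O((Lt)^{-3})$ outside $[-t,t]$.

The convolution involves only sines of odd multiples of $\vartheta$. So it equals $P_L(3\sin\vartheta)$ for an odd polynomial $P_L$ of degree less than $2L$, and
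$$|P_L(\lambda)-\operatorname{sgn}\lambda|\lesssim(1+L|\lambda|)^{-3}\ \text{ on }[-3,3],\qquad|P_L'|\lesssim L\ \text{ on }[-1,1]. \tag{11}$$

Choose $L=L_k\asymp\sqrt{n_k}$ so small that the unscaled discs of radius $100L$ around the cone points are disjoint and isometric to discs in $K$.

*Step 2: locality.* The diagonal entry $P_L(A)_{vv}$ is a weighted count of closed walks at $v$ of odd length less than $2L$. If $d(v)>10L$, there are none, by Lemma 7(c). Otherwise all these walks stay in one of the twelve discs. Hence
$$\operatorname{tr}P_L(A)=12\tau_L,\qquad\tau_L=\sum_{v\in K}P_L(A_K)_{vv},$$
where $A_K$ is the adjacency operator of the cone. The last sum is finite and depends only on $L$.

*Step 3: comparison with the count.* We claim that
$$p_k-q_k=12\tau_{L_k}+o(1). \tag{12}$$
Choose $J>\nu$ with $|\mu_J|<|\mu_{J+1}|$, and split the eigenvalues into three ranges.

- For $j\le\nu$, the values $P_L(h_k\mu_{k,j})$ tend to zero, by (11).
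- For $\nu<j\le J$, the limits $\mu_j$ form a symmetric multiset. The functions $\operatorname{sgn}\mu-P_L(h_k\mu)$ are odd and, on compact sets avoiding zero, uniformly Lipschitz. So their sum over these $\mu_{k,j}$ tends to zero.
- For $j>J$, (10) and (11) bound the sum of the same functions by $O(\sum_{j>J}j^{-3/2})=O(J^{-1/2})$.

Letting $k\to\infty$ and then $J\to\infty$ proves (12).

*Step 4: leapfrogs.* Suppose the $G_k$ are leapfrogs. By (5) and Lemma 5, $A$ is invertible. Its form is nonnegative on the $+1$ eigenspace of $M$ and nonpositive on the $-1$ eigenspace. So the inertia is $(n/2,0,n/2)$.

By Lemma 10, $\nu=6$, and each element of $\ker D$ is an $L^2$ limit of test sections $X=(2Y,-Y,-Y)$. For these, $e_v(X)=3\operatorname{Re}(Y\overline{u_0(v)})$. Since $u_0(Mv)=-u_0(v)$, we get $\|M\rho_kX+\rho_kX\|\to0$. Therefore $\langle f_{k,j},Mf_{k,j}\rangle\to-1$ for $j\le6$.

By (5), an eigenpair satisfies $\lambda\langle f,Mf\rangle\ge0$. So these six eigenvalues are negative for large $k$. Thus $p_k=n_k/2$ and $q_k=n_k/2-6$.

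Now fix a large integer $b$. For each $L$, subdivide every face of the icosahedron into $(bL)^2$ triangles, and take the leapfrog of the dual fullerene. These leapfrogs all have the same shape. Applying (12) to them shows that every subsequence of $12\tau_L$ has a further subsequence tending to $6$. Hence $\tau_L\to\frac12$.

For a general sequence, (12) now gives $p_k-q_k\to6$. The left side is an integer. ∎

**Proof of Theorem 3(b).** Since $p_k+q_k=n_k-\nu$, we have $p_k=n_k/2+3-\nu/2$. So the $\nu$ rescaled eigenvalues tending to zero have indices $n_k/2+4-\nu/2,\dots,n_k/2+3+\nu/2$. Proposition 13 gives the stated limits along the subsequence. They do not depend on the subsequence, so the whole sequence converges. ∎

## 8. Equidistribution

Put $m=n/2$, $\mathcal O=\mathbb Z[\omega]$ and $\theta=\sqrt{-3}$. We use three published results.

**(I) Periods** ([T]; see [ES] and [K]). There is a free $\mathcal O$-module $\Lambda$ of rank ten, with an integer-valued Hermitian quadratic form $Q$ of signature $(1,9)$ and unitary group $\Gamma$. Let $\mathbb B$ be the ball of positive lines. The moduli space of our flat spheres is $\Gamma\backslash\mathbb B^\circ$, where $\mathbb B^\circ$ is the complement of a locally finite family of hyperplanes.

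The linear coordinates are *periods*, that is, developed vectors of arcs between cone points. The lattice $\Lambda$ consists of the vectors with all periods in $\mathcal O$. Oriented fullerenes with $2m$ vertices correspond to the $\Gamma$-orbits of $\xi\in\Lambda$ with $Q(\xi)=m$ and $[\xi]\in\mathbb B^\circ$.

**(II) Counts.** The number of oriented fullerenes is $c_0\sigma_9(m)+O(m^8)$, where $c_0>0$ and $\sigma_9(m)=\sum_{e\mid m}e^9$ [ES]. The number of achiral ones is $O(m^4)$ [K].

**(III) The circle method** ([HB, Theorem 4], in twenty variables). For a finite-index sublattice $\Lambda'\subset\Lambda$ and $w\in C_c^\infty(\mathbb B)$,
$$\sum_{\xi\in\Lambda',\ Q(\xi)=m}w([\xi])=c_{\Lambda'}(m)\,m^9\int_{\mathbb B}w+o(m^9),$$
where $c_{\Lambda'}(m)$ is bounded and independent of $w$. The singular integral takes this form because $\{Q=1\}$ is a circle bundle over $\mathbb B$ and its natural measure is $U(1,9)$-invariant.

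### Proof of Theorem 3(d)

*The cover in terms of periods.* In the plane, the colour of a node is its residue in $\mathcal O/\theta=\mathbb F_3$. Fix disjoint arcs from one cone point to the others, with periods $z_1,\dots,z_{11}$, and put $z_0=0$. The monodromy around the $i$-th cone point is the transposition of $\mathbb F_3$ that fixes $z_i\bmod\theta$.

So the cover is determined by the class of $\xi$ in $\Lambda/\theta\Lambda\cong\mathbb F_3^{10}$. It is disconnected exactly for the zero class. Two nonzero classes give isomorphic covers exactly when they agree up to sign.

There are $3^{11}$ twelve-tuples of transpositions in $S_3$ with product one, hence $(3^{11}-3)/6$ connected covers. This equals the size of the set $\mathcal P$ of lines in $\mathbb F_3^{10}$. Therefore
$$\mathcal H_4=\Gamma\backslash(\mathbb B^\circ\times\mathcal P).$$
By the Clebsch–Hurwitz theorem, the space of connected simply branched covers of given degree and genus is connected (see [Fu]). So $\Gamma$ is transitive on $\mathcal P$.

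*Compact sets.* Apply (III) to the preimage in $\Lambda$ of a line in $\mathcal P$, and to $\theta\Lambda$, and subtract. The weighted number of vectors whose class spans that line is
$$c(m)\,m^9\int w+o(m^9),$$
with $c(m)$ bounded. By transitivity, the same $c(m)$ serves for all lines.

*Cusps.* The quotient $\Gamma\backslash\mathbb B$ has finitely many cusps. At each, choose $\mathbb Q(\theta)$-linear coordinates $\xi=(a,y,b)\in\mathbb C\times\mathbb C^8\times\mathbb C$ in which $\Lambda\subset\mathcal O^{10}$ and
$$sQ(\xi)=2\operatorname{Re}(\bar ab)-N(y),\qquad N(y)=\sum s_i|y_i|^2,$$
with positive integers $s,s_i$. For every $\delta>0$, removing the images of the horoballs $|a|^2<\delta Q(\xi)$ leaves a compact set.

For a sufficiently divisible fixed integer $k$, the group $\Gamma$ contains the map $(a,y,b)\mapsto(a,y,b+k\theta a)$. It also contains the maps
$$(a,y,b)\mapsto\Bigl(a,\ y+ax,\ b+\sum s_i\bar x_iy_i+\tfrac12aN(x)\Bigr),\qquad x\in k\mathcal O^8 .$$

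We count the orbits with $Q(\xi)=m$ in the horoball. Necessarily $a\ne0$. Fix $a$, and let $g=g(a)$ be the largest rational integer dividing it.

There are $O(|a|^{16})$ classes of $y$ modulo $ka\mathcal O^8$. We need $N(y)\equiv-sm\pmod g$. A quadratic congruence in one variable with fixed nonzero leading coefficient has $O(g^{2/3})$ solutions modulo $g$. So only a fraction $O(g^{-1/3})$ of the classes qualify.

Given $a$ and $y$, the possible $b$ lie in one coset of $\mathcal O\cap\mathbb R\theta a$. This leaves $O(g)$ choices modulo $k\theta a\mathbb Z$. The number of orbits is therefore
$$\lesssim\sum_{0<|a|^2<\delta m}|a|^{16}g(a)^{2/3}\lesssim(\delta m)^8\sum_{g\ge1}g^{2/3}\,\frac{\delta m}{g^2}\lesssim\delta^9m^9 .$$

*Conclusion.* Divide the counting measures of the orbits on $\Gamma\backslash(\mathbb B\times\mathcal P)$ by $m^9$. The cusp estimate shows that these measures are tight. The deleted hyperplanes and the points with non-scalar stabilizer form a closed null set, so by (III) they contribute $o(1)$. Hence every subsequential limit is a multiple of volume.

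The leapfrogs are the orbits in $\theta\Lambda$, so they are as numerous as the fullerenes of index $m/3$. By (II), the number of non-leapfrogs is
$$c_0\bigl(\sigma_9(m)-\sigma_9(m/3)\bigr)+O(m^8)\gtrsim m^9,$$
where $\sigma_9$ is zero at non-integers. So the multiple is positive, and normalizing proves (d). ∎

In particular, every point of $\mathcal H_4$ is a limit of fullerene shapes. Taking leapfrogs of these fullerenes shows the same for the rest of $\mathcal H$. This completes the proof of Theorem 3.

### Proof of Theorem 1

By (II), the uniform laws on oriented and unoriented classes induce laws on graphs that differ by $o(1)$ in total variation. The probability of a leapfrog is
$$\sigma_9(m/3)/\sigma_9(m)+o(1)=\ell(n)+o(1).$$

Condition on a non-leapfrog. By Theorem 3(d) and Skorokhod's representation theorem, we may couple the random fullerenes so that their shapes converge almost surely to a volume-distributed point of $\mathcal H_4$. By Theorem 3(c), $E_1>0$ almost surely. By Theorem 3(b),
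$$\sqrt n\,\lambda_{n/2+3}\to E_1>0,\qquad\sqrt n\,\lambda_{n/2+4}\to-E_1<0 .$$
So the inertia is $(n/2+3,0,n/2-3)$ with conditional probability tending to one. ∎

### Proof of Corollary 4

A sequence of flat spheres leaves every compact subset of Thurston's space only if cone points collide, or if the spheres become long thin tubes with six nearby cone points at each end [T]. So the shapes in the corollary lie in a compact subset of $\mathcal H$.

An infinite sequence of non-leapfrog counterexamples would have a subsequence converging in $\mathcal H_4$. There $E_2>0$, which contradicts Theorem 3(b) with $j=2$. Leapfrogs have inertia $(n/2,0,n/2)$, and the remaining assertions follow. ∎

### What is not proved

The coupling above also shows that, for a random non-leapfrog, the rescaled HOMO–LUMO gap $\sqrt n(\lambda_{n/2}-\lambda_{n/2+1})$ converges in law to $E_4-E_3$. The corresponding gap of the hexa-anion converges in law to $2E_1$, which is almost surely positive. We have not shown that $E_4>E_3$ almost surely. We have also not computed the constant in Theorem 2, or a rate of convergence in Theorem 1.
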